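\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}

\begin{document}

\title{A recursion on the spectral curve for the large-$N$ expansion of the discrete $\beta$ ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete $\beta$ ensembles are lattice analogues of the log-gas, with $\beta=2\theta$. For every $\theta>0$ we show that all terms in the $1/N$ expansion of their connected correlators are generated by an explicit recursion on the spectral curve. The weight is analytic and off-critical, there may be any number of intervals with one band and a fixed number of particles in each, and saturated regions are allowed. For this class of ensembles the result answers a question of Borot, Gorin and Guionnet. At $\theta=1$ we prove that the recursion reduces to that of Eynard and Orantin, as Eynard predicted, with an explicit extra term for $N$-dependent potentials and saturated regions. For $\theta\neq1$ it departs from the recursion of the continuous ensembles already at order $1/N$.
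\end{abstract}

\maketitle

\section{Introduction}

The connected correlators of the resolvent in a continuous $\beta$ ensemble have complete expansions in powers of $1/N$ \cite{BG13}. Every coefficient can be computed from the spectral curve, which is the double cover of the plane on which the limiting resolvent becomes single valued. For $\beta=2$ the rule is the topological recursion of Eynard and Orantin \cite{Ey04,EO07}. For general $\beta$ it is the deformation due to Chekhov and Eynard \cite{CE06}; see also \cite{KO23}.

Random tilings, random partitions and Jack polynomials lead instead to particles on a lattice, with probabilities proportional to
\begin{equation}\label{PDF}
 \prod_{1\le i<j\le N}
 \frac{\Gamma(\ell_j-\ell_i+1)\,\Gamma(\ell_j-\ell_i+\theta)}{\Gamma(\ell_j-\ell_i)\,\Gamma(\ell_j-\ell_i+1-\theta)}
 \prod_{i=1}^N w(\ell_i/N).
\end{equation}
Neighbouring particles are at distance $\theta$ plus a non-negative integer, so the limiting density cannot exceed $1/\theta$. The line is thus divided into voids, where the density is zero, saturated regions, where it is $1/\theta$, and bands, where it lies in between. For $\theta=1$ the interaction is the squared Vandermonde determinant.

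It is natural to ask what becomes of the recursion on the lattice. For $\theta=1$, Eynard \cite{Ey08,Ey09} rewrote sums over partitions as oscillatory matrix integrals, and predicted that the loop equations of the continuous theory remain in force. Borodin, Gorin and Guionnet \cite{BGG17} record this as a conjecture. They proved the central limit theorem for all $\theta$, using discrete loop equations which originate with Nekrasov \cite{Ne16}. Recently Borot, Gorin and Guionnet \cite{BGG26} established asymptotic expansions of the cumulants for a wider class of ensembles. They leave open, even for $\theta=1$, the identification of an algorithm which involves only the geometry of the spectral curve and takes the place of the Eynard--Orantin recursion. The obstacle is that the discrete loop equations are exponential in the resolvent, rather than quadratic.

Our first aim is to supply such an algorithm for every $\theta$ (Theorem \ref{Trec}). Its input is a hyperelliptic curve with involution $\sigma$, a function $Y$ on the curve, the fundamental bidifferential, and the number $h=\theta^{-1/2}-\theta^{1/2}$. Any further dependence of the weight on $N$ enters as a source term. To illustrate, let $R=Y+\sigma^*Y$ and $Q=Y-\sigma^*Y$. In the absence of a source, the first two corrections $W_{1/2,1}$, $W_{1,1}$ to the one-point function are fixed by requiring that
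\begin{equation}\label{first}
 QW_{1/2,1}-\tfrac h2Q',\qquad
 QW_{1,1}+\tfrac12R\big(W_{1/2,1}^2+W_{0,2}(x,x)\big)-\tfrac h2\big(RW_{1/2,1}\big)'
\end{equation}
have no singularities on the bands. The continuous equations would have $R=2$ and $Q=2y$, whereas for $Y=e^y$, $\sigma^*Y=e^{-y}$ we have $R=2\cosh y$ and $Q=2\sinh y$.

Our second aim is to show that at $\theta=1$ this difference is only apparent (Theorem \ref{TEO}). The correlators of the resolvent then satisfy the Eynard--Orantin recursion itself, with one explicit extra term in the one-point function. That term is absent for $w=e^{-NV}$ without saturation. For weights of Gamma function type it produces the logarithmic topological recursion of \cite{ABDKS}. The proof uses a loop equation in which a particle jumps over $k$ sites. Its singular part is polynomial in $k$, and the coefficient of $k^2$ is the quadratic loop equation. In particular the unsaturated discrete Gaussian ensemble at $\theta=1$ has the same expansion as the GUE. This is at variance with a remark in \cite{BGG26}, and we check the term in question directly in Remark \ref{Rgauss}.

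We work in the setting of \cite{BGG17}, with a single parameter $\theta$, one band in each interval, and fixed filling fractions. The matrices of repulsion parameters and the fluctuating filling fractions of \cite{BGG26} are not treated, nor is the partition function.

In \S\ref{Sloop} we specify the ensembles, give the loop equations in a symmetric form, and invert their linear part. The recursion for general $\theta$ is stated and proved in \S\ref{Sgen}, where we also describe its analytic structure and work out two examples. The case $\theta=1$ is the subject of \S\ref{Sone}.

\section{Loop equations and the spectral curve for the discrete $\beta$ ensembles}\label{Sloop}

\subsection{The ensembles}
Fix disjoint intervals $I_a=[l_a,r_a]$, $a=1,\dots,d$, with union $I$, and numbers $\nu_a>0$ with sum $1$. We call $l_a,r_a$ the walls. Let $N\to\infty$ through values for which $n_a=N\nu_a$ and $m_a=N(r_a-l_a)-\theta n_a$ are positive integers. The $n_a$ particles in $I_a$ have the scaled positions
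\[
 x_i=\ell_i/N=l_a+\big(\lambda_i+\theta(i-\tfrac12)\big)/N,\qquad 0\le\lambda_1\le\dots\le\lambda_{n_a}\le m_a,\quad\lambda_i\in\mathbb Z .
\]
Averages with respect to \eqref{PDF} are written $\langle\cdot\rangle$, and cumulants $\langle\cdot\rangle_c$. We use the abbreviations
\[
 \hbar=\frac{\sqrt\theta}{N},\qquad h=\frac1{\sqrt\theta}-\sqrt\theta,\qquad \eps=h\hbar=\frac{1-\theta}N,\qquad \cS(t)=\frac{\sinh(t/2)}{t/2}.
\]
The resolvent, and its average over a cell of length $\theta/N$, are
\begin{equation}\label{GJ}
 G(x)=\frac\theta N\sum_{i=1}^N\frac1{x-x_i},\qquad
 J(x)=\sum_{i=1}^N\log\frac{x-x_i+\theta/2N}{x-x_i-\theta/2N}=\cS\Big(\frac\theta N\partial_x\Big)G(x).
\end{equation}
Both are bounded on compact subsets of $\mathbb C\setminus I$, uniformly in $N$ and in the configuration. Hence the last relation can be inverted as an asymptotic series, and expansions for $J$ and for $G$ determine each other.

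Let $U$ be a union of disjoint, simply connected, bounded neighbourhoods $U_a$ of the $I_a$. We make the following assumptions.

\smallskip
\noindent(A1) For consecutive positions $x\mp1/2N$ of a particle,
\[
 \frac{w(x+1/2N)}{w(x-1/2N)}=e^{2u_N(x)}\frac{\phi^+(x-\eps/2)}{\phi^-(x+\eps/2)} .
\]
The functions $\phi^\pm$ are independent of $N$, holomorphic near $\overline U$, and without zeros in the interior of $I$. The function $u_N$ is holomorphic near $\overline U$, with a uniform asymptotic expansion $u=\sum_{p\ge1}\hbar^pu_p$.

\smallskip
\noindent(A2) Each wall is either \emph{closed} or \emph{remote}. Closed means that $\phi^-(l_a)=0$, respectively $\phi^+(r_a)=0$. Remote means that the probability of a particle within some fixed distance of the wall is $O(N^{-\infty})$. A remote wall may be displaced by $O(1/N)$ to fit the lattice.

\smallskip
\noindent(A3) There are $c\in(0,\frac12]$ and a measure $\mu$ on $I$, with $\mu(I_a)=\nu_a$, such that
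\[
 J_0(x)=\theta\int\frac{d\mu(t)}{x-t},\qquad \delta=J-J_0
\]
satisfy $\langle|\delta(x)|^p\rangle=O(N^{-cp})$ for every $p\geq1$, locally uniformly on $\mathbb C\setminus I$.

\smallskip
\noindent(A4) Put $Y_\pm=\phi^\pm e^{\pm J_0}$. There are bands $[\alpha_a,\beta_a]\subset(l_a,r_a)$ such that
\[
 Q:=Y_+-Y_-=H(x)s(x),\qquad s(x)^2=\prod_{a=1}^d(x-\alpha_a)(x-\beta_a),
\]
with $H$ holomorphic and non-zero near $\overline U$. Here $s$ is cut along the bands and $s\sim x^d$ at infinity.

\smallskip
Assumption (A3) is the law of large numbers. It is proved in \cite[\S5]{BGG17}, with any $c<\frac12$, for weights $w=e^{-NV+O(\log N)}$ in which $V'$ has at most logarithmic singularities at the walls. There $\mu$ is the equilibrium measure constrained to have density at most $1/\theta$. Assumption (A4) is the off-criticality condition of that paper. It allows the regions between a band and its walls to be void or saturated.

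\subsection{Loop equations}
Let $\Gamma$ denote a union of positively oriented loops in $U$, one around each $I_a$. The points $x_0,v_1,v_2,\dots$ are always outside the contour of integration. Put $\Psi^\pm=\phi^\pm e^{\pm J}$ and
\begin{equation}\label{D}
 D(t)=\log\frac{t^2-\eps^2/4}{t^2-(1+\theta)^2/4N^2}=\hbar^2\Delta(t),\qquad
 \Delta(t)=\cS(\theta^{-1/2}\hbar\,\partial_t)\,\cS(\theta^{1/2}\hbar\,\partial_t)\,\frac1{t^2}.
\end{equation}
When a particle moves from $x-1/2N$ to $x+1/2N$, the value $J(v)$ increases by $D(x-v)$. The following is Nekrasov's equation \cite{BGG17,Ne16}, with the insertions placed symmetrically.

\begin{lemma}\label{Lloop}
Let $F$ be a polynomial in $n$ variables, and let $f$ be holomorphic on and inside $\Gamma$. Then
\begin{equation}\label{loop}
 \oint_\Gamma f(x)\sum_\pm e^{\pm u_N(x)}\Big\langle\Psi^\pm(x\mp\tfrac\eps2)\,
 F\big(\{J(v_i)\pm\tfrac12D(x-v_i)\}_{i=1}^n\big)\Big\rangle\,dx=O(N^{-\infty}).
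\end{equation}
\end{lemma}

\begin{proof}
With $\eta=1/N$ we have
\[
 e^{J(x-\eps/2)}=\prod_j\frac{x-x_j-\eta/2+\theta\eta}{x-x_j-\eta/2},\qquad
 e^{-J(x+\eps/2)}=\prod_j\frac{x-x_j+\eta/2-\theta\eta}{x-x_j+\eta/2}.
\]
Pair a configuration $\mathbf x$ with the configuration $\mathbf x'$ in which $x_i$ is replaced by $x_i+\eta$, and set $t_j=x_i-x_j$. At $x=x_i+\eta/2$, the first product for $\mathbf x$ and the second for $\mathbf x'$ have the residues
\[
 \theta\eta\prod_{j\ne i}\frac{t_j+\theta\eta}{t_j},\qquad
 -\theta\eta\prod_{j\ne i}\frac{t_j+\eta-\theta\eta}{t_j+\eta}.
\]
The two values of $F$ agree at this point. By \eqref{PDF} the probabilities of $\mathbf x'$ and $\mathbf x$ are in the ratio
\[
 \frac{w(x_i+\eta)}{w(x_i)}\prod_{j\ne i}\frac{(t_j+\eta)(t_j+\theta\eta)}{t_j(t_j+\eta-\theta\eta)},
\]
so by (A1) the two contributions cancel.

A residue has no partner when the move is blocked. If it is blocked by a neighbouring particle, a factor in the corresponding product vanishes. If it is blocked by a closed wall, $\phi^\pm$ vanishes. At a remote wall the residue is at most a power of $N$, because $|t_j|\ge\theta\eta|i-j|$, and the event has probability $O(N^{-\infty})$.
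\end{proof}

We call a function of $x$ \emph{regular} if it extends holomorphically across $I$, and a formal series regular if its coefficients are. By Cauchy's formula, a function holomorphic near $\Gamma$ extends to the inside as soon as its integrals against all $f$ vanish. So the leading order of \eqref{loop} with $F=1$ says that $R:=Y_++Y_-$ is regular.

\subsection{The spectral curve}
Let $\Sigma$ be the compact Riemann surface of $s(x)$. We write $z$ for a point of $\Sigma$ above $x$, and $\sigma$ for the involution, and we identify the complement of the bands with the first sheet. Let $\widetilde U$ be the part of $\Sigma$ above $U$; it consists of $d$ annuli. Since $Y_\pm=\frac12(R\pm Hs)$, there is a holomorphic function $Y$ on $\widetilde U$ with
\[
 Y_+=Y(z),\qquad Y_-=Y(\sigma z),\qquad Y^2-R(x)Y+\phi^+(x)\phi^-(x)=0 .
\]
In particular $Y_\pm$ continue across voids and saturated regions alike.

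Let $B$ be the fundamental bidifferential of $\Sigma$, normalised to have zero periods around the bands. For $x\in U$ define
\begin{equation}\label{kernel}
 \cC(x_0,x)\,dx_0=\int_{\sigma z}^zB(z_0,\cdot),\qquad
 K(x_0,x)=\frac{\cC(x_0,x)}{Y(\sigma z)-Y(z)},
\end{equation}
the path being taken in $\widetilde U$. Explicitly,
\[
 \cC(x_0,x)=\frac{s(x)}{s(x_0)}\Big(\frac1{x_0-x}+\sum_{j=0}^{d-2}c_j(x)x_0^j\Big),
\]
where the $c_j$ are holomorphic in $U$ and are fixed by the vanishing of the periods in $x_0$ around each $U_a$. By (A4), $K$ is a holomorphic function of $x$ in $U\setminus\{x_0\}$.

Let $\mathcal H$ be the space of functions which are holomorphic off $I$, are $O(x^{-2})$ at infinity, and have zero integral around each $I_a$. The filling fractions being fixed, $\delta\in\mathcal H$. The next lemma is the usual inversion formula of the continuous theory \cite{Ey04}.

\begin{lemma}\label{Linv}
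For $W\in\mathcal H$ we have
\begin{equation}\label{Cauchy}
 W(x_0)=\frac1{2\pi i}\oint_\Gamma\cC(x_0,x)W(x)\,dx=-\frac1{2\pi i}\oint_\Gamma K(x_0,x)Q(x)W(x)\,dx .
\end{equation}
Hence, if $QW+E$ is regular, then $W(x_0)=\frac1{2\pi i}\oint_\Gamma K(x_0,x)E(x)\,dx$.
\end{lemma}

\begin{proof}
We have $sW=O(x^{d-2})$. By Cauchy's theorem, the first integral differs from $W(x_0)$ by $p(x_0)/s(x_0)$, with $p$ a polynomial of degree at most $d-2$. The holomorphic differential $p\,dx/s$ has zero periods around all the bands, so $p=0$. The last assertion holds because $K$ is holomorphic inside $\Gamma$.
\end{proof}

\section{The large $N$ expansion for general $\theta$}\label{Sgen}

\subsection{The recursion}
Let $t_1,\dots,t_n$ be commuting variables with $t_i^2=0$. For $A\subseteq\{1,\dots,n\}$ write $t_A=\prod_{i\in A}t_i$ and $v_A=(v_i)_{i\in A}$. Given functions $W_{g,n}$, with $g\in\{0,\frac12,1,\dots\}$ and $n\geq1$, put
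\[
 \mathcal W^\pm(x)=\sum_{m\ge1}\frac{(\pm1)^m}{m!}\sum_{g,A}\hbar^{2g-2+2m}\,t_A\,W_{g,m+|A|}(\underbrace{x,\dots,x}_m,v_A),
\]
omitting the term $W_{0,1}$, and
\begin{equation}\label{L}
 \mathcal L(x)=\sum_\pm\exp\Big(\pm u(x)\pm\tfrac12\sum_{i=1}^nt_i\Delta(x-v_i)\Big)\;
 e^{\mp\frac12h\hbar\partial_x}\Big[Y_\pm(x)\exp\mathcal W^\pm(x)\Big].
\end{equation}
For $(g,n)\ne(0,0)$ define $E_{g,n+1}$ by
\begin{equation}\label{E}
 [\hbar^{2g}t_1\cdots t_n]\,\mathcal L(x)=Q(x)W_{g,n+1}(x,v_1,\dots,v_n)+E_{g,n+1}(x;v_1,\dots,v_n).
\end{equation}
A factor $W_{g',m+|A|}$ occurring here has $2g'-2+2m\le2g$ and $|A|\le n$. It follows that $E_{g,n+1}$ is a finite sum, and involves only those $W_{g',n'}$ with $2g'+n'<2g+n+1$.

\begin{theorem}\label{Trec}
Assume {\rm(A1)--(A4)}. For every $\theta>0$ and $n\ge1$ there is an asymptotic expansion
\begin{equation}\label{expansion}
 \big\langle J(v_1)\cdots J(v_n)\big\rangle_c\sim\sum_{g\in\frac12\mathbb Z_{\ge0}}\hbar^{2g-2+2n}W_{g,n}(v_1,\dots,v_n),
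\end{equation}
locally uniformly on $(\mathbb C\setminus I)^n$, with $W_{0,1}=J_0$. All the other coefficients continue holomorphically to the complement of the bands, and are determined by the recursion
\begin{equation}\label{rec}
 W_{g,n+1}(x_0,v_1,\dots,v_n)=\frac1{2\pi i}\oint_\gamma K(x_0,x)\,E_{g,n+1}(x;v_1,\dots,v_n)\,dx ,
\end{equation}
where $\gamma$ consists of small loops around the bands.
\end{theorem}

\begin{proof}
The existence of an expansion is obtained by a bootstrap, as in \cite{BG13,BGG26}. We include the argument, which is short in the present variables.

\emph{Step 1: existence.} Let $M_n=\langle\delta(v_1)\cdots\delta(v_n)\rangle$ and $M_0=1$. In \eqref{loop} take $f=K(x_0,\cdot)$ and $F=\prod_{i=1}^n\delta(v_i)$. Write $\Psi^\pm=Y_\pm e^{\pm\delta}$ and expand in powers of $\delta$ and $1/N$. Since $\delta$ is bounded near $\Gamma$, (A3) and the Cauchy estimates show that finitely many terms suffice for an error $O(N^{-L})$, with $L$ as large as we please.

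A typical term is $N^{-2q-r}$, times a coefficient independent of $N$, times a derivative of $M_{n-q+p}$ with $p$ arguments set equal to $x$. Here $q$ counts the factors $\delta(v_i)$ which have been replaced by $D$, and $r\ge0$. The terms with $q=r=0$ and $p\le1$ are $RM_n$ and $QM_{n+1}(x,v_1,\dots,v_n)$. The first integrates to zero, and by \eqref{Cauchy} the second gives $-2\pi iM_{n+1}(x_0,v_1,\dots,v_n)$. Because $c\le\frac12$, every other term satisfies
\[
 2q+r+c(n-q+p)\ge c(n+2).
\]
Suppose that each $M_n$ is a polynomial in $1/N$ up to an error $O(N^{-c(n+j)})$, locally uniformly. For $j=0$ this is (A3). The inequality shows that the same is then true with $j+1$ in place of $j$. Thus all the $M_n$, and with them the cumulants $\kappa_n$ of $\delta$, have complete expansions in $\hbar$. The coefficients lie in $\mathcal H$ in each variable, and $\kappa_n$ has order at least $cn$ in $\hbar$. From now on we work with these formal series.

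\emph{Step 2: the order of $\kappa_n$.} Take $F=\prod_i(1+T_i\delta(v_i))$ with $T_i^2=0$ in \eqref{loop}, and divide by $\langle F\rangle$, which does not depend on $x$. The cumulant expansion shows that
\begin{equation}\label{Lambda}
 \sum_\pm\exp\Big(\pm u\pm\tfrac12\sum_iT_iD(x-v_i)\Big)\,e^{\mp\frac12\eps\partial_x}
 \Big[Y_\pm\exp\sum_{m\ge1}\sum_A\frac{(\pm1)^m}{m!}T_A\,\kappa_{m+|A|}(x,\dots,x,v_A)\Big]
\end{equation}
is regular.

We claim that every $\kappa_n$ has order at least $\min(2n-2,r)$, for each $r\geq0$. This is clear for $r=0$, and for $n=1$. Assume it for $r$. For $r+1$ it holds when $cn\ge r+1$, and we descend in $n$. The coefficient of $T_1\cdots T_n$ in \eqref{Lambda} is $Q\kappa_{n+1}$ plus a sum of products. Their factors are of three kinds:
\begin{itemize}
\item positive powers of $\hbar$;
\item $D(x-v_i)$, of order $2$;
\item derivatives of $\kappa_{m+|A|}$, of order at least $1$ and at least $\min(2|A|,r)$.
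\end{itemize}
The sets $\{i\}$ and $A$ partition $\{1,\dots,n\}$. So a product of two or more factors has order at least $\min(2n,r+1)$. A single factor is either $D$, with $n=1$, or $\kappa_{m+n}$ with $m\ge2$, and it obeys the same bound by the descending induction. Lemma \ref{Linv} transfers the bound to $\kappa_{n+1}$. This proves the claim, and hence \eqref{expansion}.

\emph{Step 3: the recursion.} With $T_i=t_i/\hbar^2$ the series \eqref{Lambda} becomes $\mathcal L$. So \eqref{E} is regular, and Lemma \ref{Linv} gives \eqref{rec} with $\Gamma$ in place of $\gamma$. By induction on $2g+n$, and since $Y_\pm$ are holomorphic in $U$ off the bands, so is the integrand. We may therefore shrink $\Gamma$ to $\gamma$, and this also provides the continuation of $W_{g,n+1}$.
\end{proof}

\begin{remark}
The first step has $E_{0,2}=\frac12Q(x)(x-v)^{-2}$, and gives
\begin{equation}\label{W02}
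 W_{0,2}(x,v)=\frac{B(z,z')}{dx\,dv}-\frac1{(x-v)^2},
\end{equation}
with $z'$ above $v$. Indeed, the right-hand side lies in $\mathcal H$. After adding $\frac12(x-v)^{-2}$ it is odd under $\sigma$, with at most simple poles at the ramification points, so its product with $Q$ is regular. For $u=0$ the next two one-point steps are \eqref{first}, up to the regular term $h^2R''/8$.
\end{remark}

\begin{corollary}\label{Cpoly}
Let $u=0$. For a fixed spectral curve, $W_{g,n}$ is a polynomial in $h$ of degree at most $2g$ and of parity $(-1)^{2g}$. In particular $\theta\mapsto1/\theta$ multiplies it by $(-1)^{2g}$.
\end{corollary}

\begin{proof}
By \eqref{D}, $\Delta$ is a power series in $\theta^{-1}\hbar^2+\theta\hbar^2=(h\hbar)^2+2\hbar^2$ and $\hbar^4$. So $h$ and $\hbar$ enter the operations in \eqref{L} only through $h\hbar$ and $\hbar^2$. Now use induction in \eqref{rec}.
\end{proof}

\subsection{Continuation to the second sheet}
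The coefficients live on the spectral curve, in the following sense.

\begin{theorem}\label{Tmero}
For $(g,n)\ne(0,1)$, $W_{g,n}$ continues to a meromorphic function on $\widetilde U^n$. It has poles only where some $z_i$ is a ramification point or $z_i=\sigma z_j$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the class of meromorphic functions on powers of $\widetilde U$ with poles only at ramification points and where two of the $x$-coordinates coincide. Each component of a diagonal $z_i=z_j$ is connected, and contains points with all variables on the first sheet. The function $W_{g,n}$ is holomorphic at such points. Thus it suffices to show that $W_{g,n}\in\mathcal M$.

Assume the theorem for the earlier coefficients. Their derivatives and their restrictions to diagonals lie in $\mathcal M$, and hence so does $E_{g,n+1}$. Take distinct $x_0,v_1,\dots,v_n\in U$ off the bands, and move $\gamma$ in \eqref{rec} to a contour $\gamma'$ near $\partial U$ which encloses them. The residues at $x=x_0$ and $x=v_i$ lie in $\mathcal M$. In the integral over $\gamma'$ the variable $x$ stays away from the others, so this term is also of class $\mathcal M$ above the interior of $\gamma'$. Finally, $\gamma'$ can be taken as close to $\partial U$ as we wish.
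\end{proof}

\subsection{Two examples}
In both examples $d=1$, $u=0$ and $s^2=x^2-a^2$.

First take $I=[-b,b]$, with $b>\theta/2$ and $b\ne\theta$, and the weight of binomial type
\[
 w(x)=\frac1{\Gamma\big(N(b-x)+1-\frac\theta2\big)\,\Gamma\big(N(b+x)+1-\frac\theta2\big)},\qquad\phi^\pm=b\mp x .
\]
The walls are closed. Since $R$ is entire and tends to $2(b-\theta)$, it is constant. Hence $Q=-2s$, with $a^2=\theta(2b-\theta)$. The band is flanked by voids for $b>\theta$, and by saturated regions for $b<\theta$. In either case \eqref{rec} is a sum of residues, and gives
\begin{equation}\label{binom}
 W_{1/2,1}=\frac h2\Big(\frac x{s^2}-\frac1s\Big),\qquad
 W_{1,1}=\frac{b-\theta}2\Big[h^2\Big(\frac{x^2+a^2/4}{s^5}-\frac x{s^4}\Big)+\frac{a^2}{4s^5}\Big].
\end{equation}
Apart from the factor $(b-\theta)/2$, these have the form of the first two corrections to the resolvent of the continuous Gaussian $\beta$ ensemble, as listed in \cite{WF14} with the opposite sign convention for $h$.

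Next take the Gaussian weight $w(x)=e^{-N\tau x^2/2}$ with $\tau\theta<\pi^2$, so that $\phi^\pm=e^{\mp\tau x/2}$. Outside an event of exponentially small probability the particles lie in a fixed interval \cite[\S10]{BGG17}, and we may place remote walls beyond it. The semicircle law obeys the constraint on the density, so
\[
 a^2=\frac{4\theta}\tau,\qquad J_0=\frac\tau2(x-s),\qquad Y=e^{-\tau s/2}.
\]
The function $H=-2\sinh(\tau s/2)/s$ has no real zeros. With $\varrho(t)=\frac\tau{2\pi}\sqrt{a^2-t^2}$, the recursion gives
\begin{equation}\label{gauss}
 W_{1/2,1}(x)=\frac h2\Big(\frac x{s^2}-\frac1s\Big)
 -\frac h{2\pi s}\int_{-a}^a\frac{\sqrt{a^2-t^2}}{x-t}\;d\log\frac{\sin\pi\varrho(t)}{\pi\varrho(t)} .
\end{equation}

\begin{remark}
The first term of \eqref{gauss} is the value for the continuous ensemble with the same weight. The logarithm is even and increases with $|t|$, so the coefficient of $x^{-2}$ in the integral is positive. As $G-J=O(N^{-2})$, the recursion of \cite{CE06} fails on the lattice at order $1/N$ for every $\theta\ne1$.
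\end{remark}

\section{The special case $\theta=1$}\label{Sone}

In this section $\theta=1$, so that $h=\eps=0$ and $\hbar=1/N$. We write $\cS$ for $\cS(\hbar\partial_x)$. By Theorem \ref{Trec} and \eqref{GJ},
\[
 \big\langle G(v_1)\cdots G(v_n)\big\rangle_c\sim\sum_g\hbar^{2g-2+2n}\,\hW_{g,n}(v_1,\dots,v_n),
\]
the series being that of \eqref{expansion} with $\cS^{-1}$ applied in each variable. In particular $\hW_{0,1}=J_0$ and $\hW_{0,2}=W_{0,2}$.

\subsection{Loop equations with long jumps}
A configuration is now a set of lattice sites, and one particle may jump over another. Fix an integer $k\ge1$. With $j$ running over $-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2$, put
\[
 \Psi_k^\pm(x)=\prod_je^{\pm u_N(x+j\hbar)}\Psi^\pm(x+j\hbar),\qquad
 D_k(t)=\frac{k\hbar^2}{t^2-k^2\hbar^2/4}=k\hbar^2\,\cS(k\hbar\partial_t)\frac1{t^2}.
\]

\begin{lemma}\label{Ljump}
For $F$ and $f$ as in Lemma \ref{Lloop},
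\[
 \oint_\Gamma f(x)\sum_\pm\Big\langle\Psi_k^\pm(x)\,F\big(\{G(v_i)\pm\tfrac12D_k(x-v_i)\}_{i=1}^n\big)\Big\rangle\,dx=O(N^{-\infty}).
\]
\end{lemma}

\begin{proof}
The product telescopes:
\[
 \prod_je^{J(x+j\hbar)}=\prod_{i=1}^N\frac{x-x_i+k\hbar/2}{x-x_i-k\hbar/2}.
\]
Pair $\mathbf x$ with the set $\mathbf x'$ in which $x_i$ is replaced by $x_i+k\hbar$, and let $\Pi=\prod_{l\ne i}(x_i-x_l+k\hbar)/(x_i-x_l)$. At $x=x_i+k\hbar/2$ the product above for $\mathbf x$, and its reciprocal for $\mathbf x'$, have the residues $k\hbar\Pi$ and $-k\hbar/\Pi$. The probabilities of $\mathbf x'$ and $\mathbf x$ are in the ratio $\Pi^2w(x_i+k\hbar)/w(x_i)$. The move increases $G(v)$ by $D_k(x-v)$, so the values of $F$ agree. By $k$ applications of (A1) the two contributions cancel.

If a jump in either direction ends on an occupied site, the corresponding residue is zero. If it crosses a closed wall, one of the factors $\phi^\pm(x+j\hbar)$ vanishes. A remote wall contributes $O(N^{-\infty})$ as before.
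\end{proof}

\subsection{Reduction to the Eynard--Orantin recursion}
Near the bands define the formal potential $V$ by
\begin{equation}\label{V}
 V'=-\cS^{-1}\Big(\log\frac{\phi^+}{\phi^-}+2u\Big)=\sum_{p\ge0}\hbar^pV_p' .
\end{equation}
By (A1), $-NV$ is the Euler--Maclaurin series for $\log w$. Put
\[
 \hW^\circ_{g,1}=\hW_{g,1}-\tfrac12V'_{2g},\qquad
 \hW^\circ_{0,2}(x,v)=\hW_{0,2}(x,v)+\frac1{2(x-v)^2},
\]
and $\hW^\circ_{g,n}=\hW_{g,n}$ otherwise. Let $y=\hW^\circ_{0,1}$. Then $e^y=Y/\sqrt{\phi^+\phi^-}$ is holomorphic and non-zero on $\Sigma$ near the bands, and $\sigma$ takes it to $e^{-y}$. At a branch point $\alpha$ we therefore have $e^y=\pm e^{y_\alpha}$, where $y_\alpha$ is odd under $\sigma$. By (A4), $y_\alpha$ has a simple zero on $\Sigma$. The sign distinguishes the edge of a void from the edge of a saturated region.

\begin{theorem}\label{TEO}
Assume {\rm(A1)--(A4)} and $\theta=1$. For $(g,n+1)\neq(0,1),(0,2)$, and with $v=(v_1,\dots,v_n)$,
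\begin{multline}\label{EO}
 \hW_{g,n+1}(x_0,v)=-\sum_\alpha\Res_{x=\alpha}\frac{\cC(x_0,x)}{2y_\alpha(x)}
 \Big[\hW_{g-1,n+2}(x,x,v)\\
 +\sideset{}{'}\sum_{g_1+g_2=g,\;A}\hW^\circ_{g_1,1+|A|}(x,v_A)\,\hW^\circ_{g_2,1+|A^c|}(x,v_{A^c})\Big]dx+\delta_{n,0}\,\Phi_g(x_0).
\end{multline}
Here $\alpha$ runs over the branch points, terms of negative genus are zero, the prime excludes terms containing $\hW^\circ_{0,1}$, and
\begin{equation}\label{Phi}
 \Phi_g(x_0)=\frac1{4\pi i}\oint_\gamma\cC(x_0,x)V'_{2g}(x)\,dx
 +\sum_{\text{\rm walls}}\Res\,\cC(x_0,x)\,[\hbar^{2g}]\cS^{-1}J_0(x)\,dx .
\end{equation}
\end{theorem}

Without $\Phi_g$, \eqref{EO} is the Eynard--Orantin recursion for the curve $(\Sigma,x,y)$, in the hyperelliptic form of \cite{Ey04}. A wall contributes to \eqref{Phi} only if it adjoins a saturated region, since otherwise $J_0$ is holomorphic there.

\begin{proof}
By analyticity we may take the $v_i$ outside $\overline U$. In Lemma \ref{Ljump} choose $F=\prod_i\big(1+t_i\hbar^{-2}(G(v_i)-J_0(v_i))\big)$, divide by $\langle F\rangle$, and expand in $\hbar$. The resulting series is regular. Its coefficients are built from $Y_\pm$, $u$ and the $W_{g,n}$, so the identity continues to a neighbourhood of the bands. There, since $\sum_je^{j\hbar\partial_x}=k\cS(k\hbar\partial_x)\cS^{-1}$, we have
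\[
 \Psi_k^\pm=\prod_j\sqrt{(\phi^+\phi^-)(x+j\hbar)}\;\exp\Big(\pm k\,\cS(k\hbar\partial_x)\big(G-\tfrac12V'\big)\Big).
\]
The prefactor is deterministic, holomorphic and non-zero, and can be removed. By the cumulant expansion,
\begin{equation}\label{Ck}
 e^{\Theta(k)}+e^{\Theta(-k)}\quad\text{is a holomorphic function of $x$ across the bands,}\qquad k=1,2,\dots,
\end{equation}
where
\[
 \Theta(k)=\sum_{m\ge1}\frac{k^m}{m!}\sum_{g,A}\hbar^{2g-2+2m}t_A
 \Big[\prod_{l=1}^m\cS(k\hbar\partial_{\xi_l})\,\hW_{g,m+|A|}(\xi_1,\dots,\xi_m,v_A)\Big]_{\xi_l=x},
\]
with $\hW^\circ$ in place of $\hW$ when $m=1$. Write $e^{\Theta(k)}=e^{ky}P(k,z)$. Each coefficient of $P$, as a series in $\hbar$ and the $t_i$, is a polynomial in $k$. The coefficients of these polynomials are meromorphic on $\Sigma$ near the bands, with poles only at the ramification points. This follows from Theorem \ref{Tmero}, in whose proof the $v_i$ may equally be kept on the first sheet outside $\overline U$.

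\emph{The linear equation.} By \eqref{Ck} the sum is invariant under $\sigma$, that is
\[
 e^{ky}\big(P(k,z)-P(-k,\sigma z)\big)=e^{-ky}\big(P(k,\sigma z)-P(-k,z)\big),\qquad k=1,2,\dots
\]
At the dense set of points where $|e^y|\ne1$, one exponential grows with $k$ and the other decays. As the brackets are polynomial in $k$, both vanish identically. The coefficient of $k$ in $\log P$ then shows that $\hW^\circ_{g,n+1}(z,v)$ is odd under $z\mapsto\sigma z$ for $(g,n)\neq(0,0)$.

\emph{The quadratic equation.} Near a branch point $\alpha$ the function in \eqref{Ck} is $(\pm1)^k$ times
\[
 e^{ky_\alpha}P(k,z)+e^{-ky_\alpha}P(-k,z).
\]
At each order in $\hbar$ and the $t_i$, every Laurent coefficient of this expression in a local coordinate is a polynomial in $k$. Those of the polar part vanish at all positive integers, and so vanish identically. Replacing $y$ by $y_\alpha$, we have $\Theta(k)=k\Theta_1+\frac12k^2\Theta_2+O(k^3)$, where
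\[
 \Theta_1=\sum_{g,A}\hbar^{2g}t_A\hW^\circ_{g,1+|A|}(x,v_A),\qquad
 \Theta_2=\sum_{g,A}\hbar^{2g+2}t_A\hW_{g,2+|A|}(x,x,v_A).
\]
The coefficient of $k^2$ therefore shows that $\Theta_1^2+\Theta_2$ is holomorphic at $\alpha$. Taking the coefficient of $\hbar^{2g}t_1\cdots t_n$,
\begin{equation}\label{quad}
 2y_\alpha\hW^\circ_{g,n+1}(x,v)+[\,\cdots]\quad\text{is holomorphic in $x$ at $\alpha$,}
\end{equation}
where $[\,\cdots]$ is the bracket in \eqref{EO}.

\emph{The residue formula.} Apply \eqref{Cauchy} to $\hW_{g,n+1}(\cdot,v)\in\mathcal H$, and shrink $\Gamma$ to $\gamma$. By Theorem \ref{Trec} the only possible singularities in between come from the term $[\hbar^{2g}]\cS^{-1}J_0$, which is present for $n=0$. This is a multiple of a derivative of $J_0'=Y_+'/Y_+-(\phi^+)'/\phi^+$. Since $Y_+Y_-=\phi^+\phi^-$ has no zeros in the interior of $I$, the singularities are poles at the walls. They give the second term of \eqref{Phi}.

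On $\gamma$ write $\hW_{g,n+1}=\hW^\circ_{g,n+1}+\frac12\delta_{n,0}V'_{2g}$. The potential gives the first term of \eqref{Phi}. By the linear equation, $\cC\,\hW^\circ_{g,n+1}$ is a meromorphic function of $x$ inside $\gamma$, with poles only at the branch points. Since $\cC/y_\alpha$ is holomorphic in $x$ at $\alpha$, \eqref{quad} turns its residues into those of \eqref{EO}.
\end{proof}

\begin{remark}
It is known that the linear and quadratic loop equations imply a hierarchy of higher ones, with generating functions of the type \eqref{Ck} \cite{DKPS}. The argument above runs in the opposite direction, starting from the integer values of $k$ which the lattice provides.
\end{remark}

\subsection{Two classes of weights}
We recall from \cite{ABDKS} the logarithmic topological recursion for $(\Sigma,x,-\log Y)$, when $Y$ is meromorphic with simple zeros and has poles only above $x=\infty$. Its differentials start from $\omega_{0,1}=\log Y\,dx$ and $\omega_{0,2}=B$, and satisfy the linear and quadratic loop equations of \cite{BEO} at the ramification points. The remaining ones have zero periods around the bands, and no other poles, with one exception: at a zero of $Y$, $\omega_{g,1}$ has the principal part of $[\hbar^{2g}]\cS^{-1}\log Y\,dx$.

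\begin{corollary}\label{Cone}
Assume {\rm(A1)--(A4)} and $\theta=1$.
\begin{enumerate}
\item Suppose $w=e^{-NV}$, with $V$ analytic and independent of $N$, and that all walls are remote. Then the $\hW_{g,n}$ are the Eynard--Orantin correlators of $(\Sigma,x,y)$.
\item Suppose $\phi^\pm$ are polynomials, $\phi^+\phi^-$ has simple zeros, and $u=0$. Then
\[
 \omega_{g,n}=\Big(\hW_{g,n}+\delta_{n,1}[\hbar^{2g}]\cS^{-1}\log\phi^++\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\Big)dx_1\cdots dx_n
\]
are the differentials of the logarithmic topological recursion for $(\Sigma,x,-\log Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\Phi_g=0$ for half-integer $g$, so by induction the terms of half-integer genus vanish.

In (1), $V'_p=0$ for $p>0$ and no wall adjoins a saturated region. Hence $\Phi_g=0$ for all $g>0$.

In (2), $R$ and $H$ are entire and of polynomial growth, so $Y$ is meromorphic on $\Sigma$, with simple zeros and with poles only above infinity. The $\omega_{g,n}$ differ from $\hW^\circ_{g,n}dx_1\cdots dx_n$ by terms which are even under $\sigma$ and holomorphic at the ramification points. Such terms do not affect the loop equations just proved. For $n\ge2$ and $(g,n)\neq(0,2)$, $\omega_{g,n}$ is holomorphic on the first sheet, including infinity, and is odd in each variable. So its only poles are at the ramification points. For $n=1$ and $g\geq1$,
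\[
 \omega_{g,1}=[\hbar^{2g}]\cS^{-1}\log Y\,dx+[\hbar^{2g}]\cS^{-1}\langle\delta\rangle\,dx .
\]
The second term is holomorphic on the first sheet. It is odd, because $\hW^\circ_{g,1}=[\hbar^{2g}]\cS^{-1}(y+\langle\delta\rangle)$ and the derivatives of $y$ are odd. Thus the poles away from the ramification points are those of the first term. That term is exact, and the coefficients of the cumulants of $\delta$ lie in $\mathcal H$, so all the periods around the bands vanish.
\end{proof}

\begin{remark}\label{Rgauss}
For the Gaussian weight with $\theta=1$ and $\tau<\pi^2$, Corollary \ref{Cone} says that the expansion is that of the GUE to all orders. This agrees with the picture in \cite{GM94}, where the lattice contributes only exponentially small terms in this phase. In \cite{BGG26} the first subleading term of the one-point function is reported to differ from the GUE value, so we check it directly from \eqref{first}. Here $W_{0,2}(x,x)=1/(\tau s^4)$, and
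\[
 -2\sinh(\tau s/2)\,W_{1,1}+\frac{\cosh(\tau s/2)}{\tau s^4}
\]
must be regular. The solution in $\mathcal H$ is
\[
 W_{1,1}=\frac1{\tau^2s^5}+\frac1{12s^3},
\]
since the terms in $s^{-4}$ cancel and those in $s^{-2}$ sum to $\tau(-\frac1{24}-\frac1{12}+\frac18)=0$. The second term of $W_{1,1}$ equals $J_0''/24$, and is removed on passing from $J$ to $G$ in \eqref{GJ}. What remains is $\hW_{1,1}=1/(\tau^2s^5)$, which is the GUE value.
\end{remark}

\end{document}
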